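\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\relu}{ReLU}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
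\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\allowdisplaybreaks

\title{Instance Optimality under Nonlinear Observations:\\ Short Proofs and Sharper Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparse recovery algorithm is instance optimal if its error on every signal is controlled by the tail of that signal. Chen and Maleki recently proved that a thresholded amplitude flow has this property in sparse phase retrieval, given $s^3$ Gaussian measurements up to logarithmic factors. This paper gives a short, self-contained proof of their theorem. It rests on one concentration lemma, derived from textbook tools, which controls both the spectral initialization and the local convergence. The proof needs only $O(s^2\log(en/s))$ measurements, and the same lemma yields their theorem on sparse ReLU regression. A separate convexity argument proves their theorem on one-bit compressed sensing and removes the logarithmic factor from its model error. The two improvements answer questions left open in their paper.
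\end{abstract}

\medskip
\noindent\textit{Mathematics Subject Classification (2020).} Primary 94A12; Secondary 60B20, 60E15.

\smallskip
\noindent\textit{Keywords.} instance optimality; sparse phase retrieval; spectral initialization; one-bit compressed sensing; iterative hard thresholding

\section{Introduction}
Signals are seldom exactly sparse, so a recovery guarantee should say how the error depends on the tail of the signal. Let $\bx_{[s]}$ retain $s$ entries of $\bx\in\R^n$ of largest magnitude, and measure the tail by
\[
\tau_s(\bx)=\sum_{j\ge1}\|\bx_{[(j+1)s]}-\bx_{[js]}\|_2 .
\]
We call an algorithm \emph{instance optimal} if, with a single sensing matrix, it recovers every $\bx$ to error $O(\tau_s(\bx))$, apart from any error that is unavoidable for sparse signals. This implies the classical $(\ell_2,\ell_1)$ form of the property \cite{FR}. Indeed, comparing each block of entries with the preceding one gives
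\begin{equation}\label{eq:l1}
\tau_{2s_0}(\bx)\le\sum_{j\ge2}\|\bx_{[(j+1)s_0]}-\bx_{[js_0]}\|_2\le\frac{\|\bx-\bx_{[s_0]}\|_1}{\sqrt{s_0}} .
\end{equation}

For linear observations, instance optimality of iterative hard thresholding (IHT) follows quickly from the restricted isometry property \cite{BD,FR}. Chen and Maleki \cite{CM} extended it to phaseless, one-bit and ReLU observations of a Gaussian matrix $\bA\in\R^{m\times n}$. Their leading result \cite[Theorem 3.1]{CM} is an efficient instance optimal algorithm for $\by=|\bA\bx|$ under
\begin{equation}\label{eq:old}
m\gtrsim s^3\log\Big(\frac{en}{s}\Big)\log^2\Big(\frac{em}{s\log(en/s)}\Big).
\end{equation}
Its proof imports the local analysis for sparse signals from \cite{CDXY}. The initialization is treated separately, by means of an $\ell_1$ embedding theorem \cite{PV}, a truncated product process, Massart's inequality, a uniform bound on order statistics \cite{DM}, and the Davis--Kahan theorem. This suggests the question:
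\begin{center}
\textit{Can one elementary estimate do all of this work, as it does in the linear case?}
\end{center}

\subsection{Main Contributions}
We show that it can. The algorithms are those of \cite{CM}, unchanged, and none of the results just listed is used.
\begin{itemize}
\item In sparse phase retrieval (SPR), our main result (Theorem \ref{thm:spr}) gives the full conclusion of \cite[Theorem 3.1]{CM}, with \eqref{eq:old} relaxed to $m\gtrsim s^2\log(en/s)$. The only probabilistic step is Lemma \ref{lem:conc}, which concerns matrices such as
\[
\frac1m\sum_{i=1}^m\min\{|\ba_i^\top\bz|,1\}\,\ba_i\ba_i^\top .
\]
One choice of $\bz$ gives the matrix used for initialization. Two other choices control the measurements whose signs an iterate gets wrong. Sparse ReLU regression (Theorem \ref{thm:relu}) follows from the same lemma.

\item In one-bit compressed sensing (1bCS), Theorem \ref{thm:onebit} gives the limiting error
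\[
O\Big(\frac sm\log\frac{mn}{s^2}+\tau_s(\bx)\Big),\qquad\forall\bx\in\Sph .
\]
Each term is smaller than its counterpart in \cite[Theorem 4.1]{CM} by a logarithmic factor. The proof bounds the effect of sign changes by a convex function, and needs no hyperplane tessellation theorem.
\end{itemize}

\subsection{Related Works}
\paragraph{Instance optimality.} The closest work is \cite{CM}, which contains the only earlier proofs of these guarantees known to us. From it we keep the comparison with $\bx_{[s]}$ and the crude treatment of signals with a large tail. We also argue through a restricted approximate invertibility condition (RAIC), a notion developed in \cite{FJPY,MM,CY,CDXY}; see \cite{ABC} for a recent use. Instance optimality of a nonconvex $\ell_1$ program for SPR was proved earlier in \cite{GWX}.

\paragraph{Sparse phase retrieval.} Initialization by diagonal thresholding is known to succeed for a fixed sparse signal from about $s^2\log n$ measurements \cite{CLM,JH}. Reducing local convergence to the measurements with wrong signs is also standard \cite{ZZLC,Sol19}. Our replacement of their indicator by a Lipschitz function is in the spirit of the soft Hamming distance of \cite{PV}.

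\paragraph{Concentration.} Lemma \ref{lem:conc} combines symmetrization and contraction, which also appear in \cite{CM}, with the martingale argument of Yurinskii \cite{Yur}. Maurer and Pontil \cite{MP} likewise pair Rademacher averages with a sub-exponential envelope to handle unbounded classes.

\paragraph{One-bit compressed sensing.} Binary IHT was introduced in \cite{JLBB}, and its normalized version was shown in \cite{MM} to attain the rate $s/m$ on sparse signals, up to logarithms. As in \cite{MM,CY}, we use concentration on pairs of points of a net. The difference lies in passing from the net to other points, where \cite{OR,CY,CM} count the separating hyperplanes.

\subsection{Notation and Overview}
Throughout, $1\le s\le n$ and $L=s\log(en/s)$. The letters $C,c$ and the symbols $\lesssim,\gtrsim$ refer to positive universal constants, and a hypothesis $m\gtrsim\cdots$ requires a sufficiently large one. We set $\sign(0)=1$ and $\dist(\bu,\bv)=\min\|\bu\pm\bv\|_2$. The $k$-sparse vectors form $\Sigma^n_k$, and those of unit norm form $\Sigma^{n,*}_k$; a level $k>n$ is read as $n$. We write $H_s(\bu)=\bu_{[s]}$ and $\|\bu\|_{2,k}=\|\bu_{[k]}\|_2$, and $P_R$ is the projection onto the centered Euclidean ball of radius $R$.

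The rows $\ba_1,\dots,\ba_m$ of $\bA$ are independent copies of $\ba\sim N(0,\bI_n)$. Subscripts as in $\bu_I$ and $\bA_S$ restrict to a set of entries or rows. The empirical mean is $\E_m\psi(\ba)=\frac1m\sum_i\psi(\ba_i)$, and $\E\psi(\ba)$ integrates over $\ba$ with all parameters of $\psi$ held fixed.

\paragraph{Overview.} Section \ref{sec:frame} states the three lemmas behind the main result. Sections \ref{sec:spr}--\ref{sec:relu} present the three recovery theorems, and Section \ref{sec:end} concludes. Appendix \ref{app:tools} lists the textbook facts we use. Appendices \ref{app:frame} and \ref{app:spr} contain the entire proof for SPR, and Appendices \ref{app:onebit} and \ref{app:relu} treat the other two models.

\section{Unified Framework}\label{sec:frame}
The tail of a signal enters only through the symmetric convex set $\calK=\conv(\Sigma^{n,*}_{2s})$, which lies in the unit ball. Directly from the definitions,
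\begin{equation}\label{eq:K}
\|\bb\|_{2,2s}=\sup_{\bw\in\calK}\langle\bw,\bb\rangle,\qquad \bx-\bx_{[s]}\in\tau_s(\bx)\,\calK .
\end{equation}
The lemmas of this section are proved in Appendix \ref{app:frame}.

\subsection{RAIC and IHT}
We center the usual IHT recursion at $\bx_{[s]}$. A projection onto a ball containing this point can then only reduce the error.

\begin{lem}[Convergence]\label{lem:iht}
Let $\bx\in\Sph$, $\bv=\bx_{[s]}$, $\tau=\tau_s(\bx)$, $r\ge32\tau$ and $R\ge1$. Suppose that $\bh:\R^n\to\R^n$ satisfies the RAIC
\begin{equation}\label{eq:raic}
\|\bu-\bv-\bh(\bu)\|_{2,2s}\le\tfrac14\|\bu-\bv\|_2+8\tau,\qquad\forall\bu\in\Sigma^n_s\text{ with }\|\bu-\bv\|_2\le r .
\end{equation}
If $\bx_0\in\Sigma^n_s$ and $\|\bx_0-\bv\|_2\le r$, then the iterates $\bx_{t+1}=P_R(H_s(\bx_t-\bh(\bx_t)))$ obey $\|\bx_t-\bx\|_2\le2^{-t}r+33\tau$ for all $t\ge0$.
\end{lem}

\subsection{From Concentration to Sign Changes}
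Define the clipping functions $\sfT(t)=\max\{-1,\min\{t,1\}\}$ and $\phi(t)=|\sfT(t)|=\min\{|t|,1\}$. We fix the following constants, with no attempt to optimize them:
\[
\eta=10^{-4},\qquad r=\eta^2/2,\qquad \eps=\eta^5 .
\]

\begin{lem}[Concentration]\label{lem:conc}
If $m\gtrsim L$, then with probability at least $1-e^{-L}$ the bound
\begin{equation}\label{eq:conc}
\big|(\E_m-\E)\,f(\ba^\top\bz)\,W(\ba)\big|\le\eps,\qquad\forall\bz\in\eps^{-1}\calK,\ \forall f\in\{1,\sfT,\phi\},
\end{equation}
holds simultaneously for $W=1$ and all $W=(\ba^\top\bw)^2$ with $\bw\in\Sigma^{n,*}_{4s}$. If $m\gtrsim sL$, then on the same event it also holds for all $W=\|\ba_I\|_2^2-s$ with $|I|=s$.
\end{lem}

The case $f=1$ is the restricted isometry property. The next lemma is a deterministic consequence of the cases $f=1$ and $f=\phi$.

\begin{lem}[Sign changes]\label{lem:sign}
Assume the first conclusion of Lemma \ref{lem:conc}. Let $\bu,\bv\in\Sigma^n_s$ satisfy $\|\bu-\bv\|_2\le\eta^2\|\bv\|_2$, and let $S=\{i:\sign(\ba_i^\top\bu)\ne\sign(\ba_i^\top\bv)\}$. Then
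\[
\|\bA_S\bv\|_2\le\frac{\sqrt m}{40}\|\bu-\bv\|_2 .
\]
\end{lem}

\section{Sparse Phase Retrieval}\label{sec:spr}
Here the observations are $\by=|\bA\bx|$, and $\bx$ is an arbitrary vector in $\R^n$.

\subsection{Algorithm}
Bounded thresholded amplitude flow (\texttt{BTAF}) \cite[Algorithm 1]{CM} has two stages.

\paragraph{Initialization.} Compute
\[
\lambda=\sqrt{\frac\pi2}\,\frac1m\sum_{i=1}^my_i,\qquad \hat\bS=\frac1m\sum_{i=1}^m\min\{y_i,2\lambda\}\,\ba_i\ba_i^\top .
\]
Let $\calI$ index the $s$ largest diagonal entries of $\hat\bS$. Let $\hat\bw$ be a unit leading eigenvector of the principal submatrix on $\calI$, padded with zeros. Set $\bx_0=\lambda\hat\bw$.

\paragraph{Refinement.} With $\odot$ denoting the entrywise product, iterate
\[
\bx_{t+1}=P_{2\lambda}\big(H_s(\bx_t-\bh_{\bx}(\bx_t))\big),\qquad \bh_{\bx}(\bu)=\frac1m\bA^\top\big(\bA\bu-\sign(\bA\bu)\odot\by\big).
\]

\subsection{Instance Optimality}
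\begin{theorem}\label{thm:spr}
If $m\gtrsim s^2\log(en/s)$, then with probability at least $1-\exp(-s\log\frac{en}s)$ the iterates of \texttt{BTAF} satisfy
\[
\dist(\bx_t,\bx)\le\frac{\|\bx\|_2}{2^t}+C\tau_s(\bx),\qquad\forall t\ge0,\ \forall\bx\in\R^n .
\]
For $s=2s_0$, the last term is at most $C\|\bx-\bx_{[s_0]}\|_1/\sqrt{s_0}$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:spr}. The last assertion follows from \eqref{eq:l1}.
\end{proof}

\begin{rem}[Sample size]
Condition \eqref{eq:old}, which is meant in the range $m\ge L$, implies our hypothesis. Thus Theorem \ref{thm:spr} contains \cite[Theorem 3.1]{CM}. It also shows that the cubic dependence on $s$ can be improved, as asked in \cite[Remark 3.1]{CM}.
\end{rem}

\subsubsection{Technical Overview for Theorem \ref{thm:spr}}
Three observations shorten the proof.
\begin{enumerate}
\item \textbf{(Fix the weight first)} For a fixed $W$, the process in \eqref{eq:conc} has the sub-exponential envelope $|W|$. Chernoff's method then gives a tail small enough for a union bound over $W$, with no truncation of the weight.
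\item \textbf{(Reuse the clipping function)} If $\ba$ separates $\bv$ from $\bv+\bd$, then $|\ba^\top\bv|\le|\ba^\top\bd|$. The indicator of this event is therefore at most $1-\phi(\ba^\top\bv/\eta)+\phi(\ba^\top\bd/\eta)$, and \eqref{eq:conc} covers all three terms.
\item \textbf{(Compare maximizers)} The set $\calI$ maximizes a sum of $s$ diagonal entries, and $\hat\bw$ maximizes a quadratic form. Each nearly maximizes the corresponding expectation, which is all we need. The centered weight $\|\ba_I\|_2^2-s$ has size $\sqrt s$, whereas bounding its $s$ terms separately costs a factor $s$. This is why $s^3$ becomes $s^2$.
\end{enumerate}

\section{One-Bit Compressed Sensing}\label{sec:onebit}
Here $\by=\sign(\bA\bx)$ and $\bx\in\Sph$.

\subsection{Algorithm}
Put $\bF(\bu)=\sqrt{\pi/2}\,m^{-1}\bA^\top\sign(\bA\bu)$, so that $\bF(\bx)$ can be computed from the data. Normalized binary IHT (\texttt{NBIHT}) \cite[Algorithm 2]{CM} starts at $\bx_0=\be_1$ and iterates
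\[
\bp_t=\bx_t-\bF(\bx_t)+\bF(\bx),\qquad \bx_{t+1}=H_s(\bp_t)/\|H_s(\bp_t)\|_2 .
\]
If $\bp_t=0$, any $\bx_{t+1}\in\Sigma^{n,*}_s$ may be taken.

\subsection{Instance Optimality}
\begin{theorem}\label{thm:onebit}
If $m\gtrsim s\log(en/s)$, then with probability at least $1-\exp(-s\log\frac{en}s)$ the iterates of \texttt{NBIHT} satisfy
\[
\|\bx_t-\bx\|_2\le2\Big(\frac25\Big)^t+\frac{Cs}m\log\frac{mn}{s^2}+C\tau_s(\bx),\qquad\forall t\ge0,\ \forall\bx\in\Sph .
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:onebit}.
\end{proof}

\begin{rem}
In \cite[Theorem 4.1]{CM}, the last two terms carry the extra factors $\log^{1/2}(m/s)$ and $\log(1/\min\{\tau_s(\bx),1/2\})$, respectively. Whether the second is needed was asked in \cite[Remark 4.2]{CM}.
\end{rem}

\subsubsection{Technical Overview for Theorem \ref{thm:onebit}}
The constant accuracy of Lemma \ref{lem:conc} is too coarse here, so we bound sign changes differently. If $\ba$ separates $\bv$ from $\bv+\rho\bz$, then $|\ba^\top\bw|\le(|\ba^\top\bw|+|\ba^\top\bz|-|\ba^\top\bv|/\rho)_+$. For unit vectors, the right side has exponential moment $1+O(\rho)$. It is also convex in $(\bw,\bz)$, so a bound on a finite net extends to all of $\calK$. This one estimate handles both the discretization error and the tail of the signal.

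\section{Sparse ReLU Regression}\label{sec:relu}
Here $\by=\relu(\bA\bx)$ and $\bx\in\R^n$, where $\relu(t)=t_+=\max\{t,0\}$.

\subsection{Algorithm}
The algorithm \texttt{BReLUIHT} \cite[Algorithm 3]{CM}, adapted from \cite{Sol17}, starts at $\bx_0=H_s(\frac2m\bA^\top\by)$. It iterates $\bx_{t+1}=P_{2\|\bx_0\|_2}(H_s(\bx_t-\bh_{\bx}(\bx_t)))$, where now
\[
\bh_{\bx}(\bu)=\frac1m\sum_{i=1}^m\big(\relu(\ba_i^\top\bu)-y_i\big)\big(1+\sign(\ba_i^\top\bu)\big)\ba_i .
\]

\subsection{Instance Optimality}
The following statement is \cite[Theorem 5.1]{CM}.
\begin{theorem}\label{thm:relu}
If $m\gtrsim s\log(en/s)$, then with probability at least $1-\exp(-s\log\frac{en}s)$ the iterates of \texttt{BReLUIHT} satisfy
\[
\|\bx_t-\bx\|_2\le\frac{\|\bx\|_2}{2^t}+C\tau_s(\bx),\qquad\forall t\ge0,\ \forall\bx\in\R^n .
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:relu}.
\end{proof}

\section{Conclusion}\label{sec:end}
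The instance optimal guarantees of Chen and Maleki for phaseless and ReLU observations follow from one weighted form of the restricted isometry property. Their one-bit guarantee follows from one exponential moment and convexity. In SPR, the sample size exceeds the order $s\log(en/s)$ only because of the selection of $\calI$. A better method for this step would therefore improve the whole theorem.

\appendix

\section{Standard Tools}\label{app:tools}
We quote four textbook facts. The last is used only for 1bCS.
\begin{itemize}
\item[(T1)] \emph{Nets} \cite[Sections 4.2 and 4.4]{Ver}. For $0<\rho<1$, choose a smallest $\rho$-net of the unit sphere on each support of size $k$, and let $\calN_k(\rho)\subset\Sigma^{n,*}_k$ be their union. Then $|\calN_k(\rho)|\le(3en/(k\rho))^k$. For every symmetric matrix $\bB$ and vector $\bb$,
\[
\sup_{\bw\in\Sigma^{n,*}_k}|\bw^\top\bB\bw|\le2\max_{\bw\in\calN_k(1/4)}|\bw^\top\bB\bw|,\qquad
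\|\bb\|_{2,k}\le2\max_{\bw\in\calN_k(1/2)}\langle\bw,\bb\rangle .
\]
\item[(T2)] \emph{Gaussian width} \cite[Section 10.3]{Ver}. If $\bg\sim N(0,\bI_n)$, then $\E\|\bg\|_{2,2s}\lesssim\sqrt L$.
\item[(T3)] \emph{Symmetrization and contraction} \cite[Lemma 6.3 and Theorem 4.12]{LT}. Let $\xi_i$ be independent random signs. For a class of integrable functions $\psi$,
\[
\E\sup_\psi|(\E_m-\E)\psi(\ba)|\le\frac2m\E\sup_\psi\Big|\sum_i\xi_i\psi(\ba_i)\Big| .
\]
If $U\subset\R^m$ is bounded and the $\varphi_i$ are $1$-Lipschitz with $\varphi_i(0)=0$, then
\[
\E\sup_{\bu\in U}\Big|\sum_i\xi_i\varphi_i(u_i)\Big|\le2\,\E\sup_{\bu\in U}\Big|\sum_i\xi_iu_i\Big| .
\]
\item[(T4)] \emph{Bernstein's inequality} \cite[Theorem 2.10]{BLM}. If $\E|Y(\ba)|^p\le p!\,\nu$ for all integers $p\ge2$, then for each $t>0$ we have $|(\E_m-\E)Y|\le2\sqrt{\nu t/m}+t/m$ with probability at least $1-2e^{-t}$.
\end{itemize}

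\section{Proofs for the Unified Framework}\label{app:frame}

\subsection{Proof of Lemma \ref{lem:iht} (Convergence)}
Let $\bp\in\R^n$, $\bq=H_s(\bp)$ and $\bv\in\Sigma^n_s$. Expanding $\|\bp-\bq\|_2^2\le\|\bp-\bv\|_2^2$ gives $\|\bq-\bv\|_2^2\le2\langle\bp-\bv,\bq-\bv\rangle$. Since $\bq-\bv$ is $2s$-sparse, we obtain the familiar bound
\begin{equation}\label{eq:ht}
\|H_s(\bp)-\bv\|_2\le2\|\bp-\bv\|_{2,2s}.
\end{equation}
The map $P_R$ is nonexpansive, preserves sparsity and fixes $\bv=\bx_{[s]}$. Hence $\|\bx_t-\bv\|_2\le r$ implies, by \eqref{eq:ht} and \eqref{eq:raic},
\[
\|\bx_{t+1}-\bv\|_2\le\tfrac12\|\bx_t-\bv\|_2+16\tau\le r .
\]
Induction gives $\|\bx_t-\bv\|_2\le2^{-t}r+32\tau$, and $\|\bx-\bv\|_2\le\tau$ finishes the proof. \qed

\subsection{Proof of Lemma \ref{lem:conc} (Concentration)}
Consider the weights
\[
W=1,\qquad W=(\ba^\top\bw)^2\ \ \big(\bw\in\calN_{4s}(1/4)\big),\qquad W=\frac{\|\ba_I\|_2^2-s}{\sqrt s}\ \ (|I|=s).
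\]
There are at most $e^{CL}$ of them. Each depends on a set $J$ of at most $4s$ coordinates and satisfies $\E e^{|W|/4}\le3$. For the third kind, this follows from $\E e^{\theta(g^2-1)}\le e^{2\theta^2}$ for $g\sim N(0,1)$ and $|\theta|\le1/4$. Fix one such $W$ and one $f$, write $W_i=W(\ba_i)$, and set
\[
Z=\sup_{\bz\in\eps^{-1}\calK}\big|(\E_m-\E)f(\ba^\top\bz)W(\ba)\big| .
\]

\paragraph{Bounding the mean.} If $f=1$, then $\E Z\le(\E W^2/m)^{1/2}$. Otherwise, apply (T3) with $u_i=W_i\ba_i^\top\bz$ and $\varphi_i(u)=W_if(u/W_i)$, taking $\varphi_i=0$ if $W_i=0$. The contraction step is applied conditionally on $\bA$. By \eqref{eq:K},
\[
\E Z\le\frac4{\eps m}\E\|\bb\|_{2,2s},\qquad\text{where }\bb=\sum_i\xi_iW_i\ba_i .
\]
On $J$, we have $\E\|\bb_J\|_2^2=m\sum_{j\in J}\E[W^2a_j^2]\lesssim ms$. Given the signs and the columns of $\bA$ in $J$, the other entries of $\bb$ are independent $N(0,\sum_iW_i^2)$ variables. So (T2) gives $\E\|\bb_{J^c}\|_{2,2s}\lesssim\sqrt{mL}$. In every case, $\E Z\lesssim\eps^{-1}\sqrt{L/m}$.

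\paragraph{Bounding the deviation.} Since $|f|\le1$, replacing $\ba_i$ by $\ba_i'$ changes $mZ$ by at most $|W_i|+|W(\ba_i')|$. Therefore the martingale differences
\[
\Delta_i=\E[mZ\mid\ba_1,\dots,\ba_i]-\E[mZ\mid\ba_1,\dots,\ba_{i-1}]
\]
obey $|\Delta_i|\le V_i:=|W_i|+\E|W|$. From $e^u\le1+u+u^2e^{|u|}$ we get, for $0\le\theta\le1/8$,
\[
\E[e^{\theta\Delta_i}\mid\ba_1,\dots,\ba_{i-1}]\le1+\theta^2\,\E[V_i^2e^{V_i/8}]\le e^{C\theta^2}.
\]
Thus $\E e^{\theta m(Z-\E Z)}\le e^{Cm\theta^2}$. Markov's inequality with $\theta=\sqrt{L/m}$ yields
\[
\mathbb{P}\big(Z>\E Z+\beta\sqrt{L/m}\big)\le e^{(C-\beta)L}.
\]

\paragraph{Union bound.} Take $\beta$ to be a large constant. With probability at least $1-e^{-L}$, we have $Z\le C\eps^{-1}\sqrt{L/m}$ for all the pairs $(f,W)$. For fixed $f$ and $\bz$, the deviation with weight $(\ba^\top\bw)^2$ is a quadratic form in $\bw$. By (T1), passing to all $\bw\in\Sigma^{n,*}_{4s}$ costs a factor $2$. Removing the normalization from the third kind of weight costs a factor $\sqrt s$. The two conclusions follow when $m\ge C\eps^{-4}L$ and $m\ge C\eps^{-4}sL$, respectively. \qed

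\subsection{Proof of Lemma \ref{lem:sign} (Sign Changes)}
We first note that, for $\bv\in\Sigma^{n,*}_s$, $\bw\in\Sigma^{n,*}_{4s}$ and $\eps\le\rho\le1$,
\begin{equation}\label{eq:slab}
\E_m\big[1-\phi(\ba^\top\bv/\rho)\big](\ba^\top\bw)^2\le2\eps+\E\,\one(|\ba^\top\bv|<\rho)(\ba^\top\bw)^2\le3\rho .
\end{equation}
The first step uses \eqref{eq:conc} twice. The second uses $\mathbb{P}(|\ba^\top\bv|<\rho)\le\rho$ and the fact that $\E[(\ba^\top\bw)^2\mid\ba^\top\bv=t]=1+(t^2-1)\langle\bv,\bw\rangle^2\le1$ for $|t|\le1$.

In the lemma we may assume $\bd=\bu-\bv\ne0$ and, by scaling, $\|\bv\|_2=1$. For $i\in S$ we have $|\ba_i^\top\bv|\le|\ba_i^\top\bd|$. Since $\phi(t)\in[0,1]$ is nondecreasing in $|t|$, every $i$ satisfies
\[
\one(i\in S)\le\big[1-\phi(\ba_i^\top\bv/\eta)\big]+\phi(\ba_i^\top\bd/\eta).
\]
Multiply by $(\ba_i^\top\bw)^2$, where $\bw=\bd/\|\bd\|_2$, and average over $i$. The first term contributes at most $3\eta$ by \eqref{eq:slab}. By \eqref{eq:conc} and $\|\bd\|_2\le\eta^2$, the second contributes at most $\eps+\eta\,\E|\ba^\top\bw|^3\le3\eta$. Hence
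\[
\|\bA_S\bv\|_2^2\le\|\bA_S\bd\|_2^2\le6\eta m\|\bd\|_2^2 ,
\]
and $6\eta\le40^{-2}$. \qed

\subsection{Restricted Isometry Bounds}
A principal submatrix of a symmetric matrix has operator norm equal to the largest absolute value of its quadratic form on unit vectors. So, for symmetric $\bB$,
\begin{equation}\label{eq:form}
\|\bB\bd\|_{2,2s}\le\|\bd\|_2\sup_{\bw\in\Sigma^{n,*}_{4s}}|\bw^\top\bB\bw|,\qquad\forall\bd\in\Sigma^n_{2s}.
\end{equation}
By \eqref{eq:conc} with $f=1$, the supremum is at most $\eps$ for $\bB=\bI_n-\frac1m\bA^\top\bA$. In particular, $\|\bA\bw\|_2\le2\sqrt m$ on $\Sigma^{n,*}_{2s}$, and hence on $\calK$ by convexity. With \eqref{eq:K}, this gives
\begin{equation}\label{eq:rip}
\|\bA(\bx-\bx_{[s]})\|_2\le2\sqrt m\,\tau_s(\bx),\qquad\|\bA^\top\bb\|_{2,2s}\le2\sqrt m\,\|\bb\|_2,\qquad\forall\bx\in\R^n,\ \bb\in\R^m .
\end{equation}

\section{Proofs for Sparse Phase Retrieval}\label{app:spr}
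We prove Theorem \ref{thm:spr} on the event where both conclusions of Lemma \ref{lem:conc} hold. Everything below is deterministic.

If $\bx=0$, all iterates vanish. Otherwise we may assume $\|\bx\|_2=1$, since the algorithm is positively homogeneous. Replacing $\bx$ by $-\bx$ if necessary, we may also assume $\langle\hat\bw,\bx\rangle\ge0$. Write $\bv=\bx_{[s]}$ and $\tau=\tau_s(\bx)$. Then $\bx\in(1+\tau)\calK$, and so $\|\bA\bx\|_2\le2\sqrt m(1+\tau)$.

\subsection{Signals with a Large Tail}
We always have $\lambda\le\sqrt{\pi/2}\,\|\bA\bx\|_2/\sqrt m\le3(1+\tau)$ and $\|\bx_t\|_2\le2\lambda$. If $\tau>\eps$, it follows that
\[
\dist(\bx_t,\bx)\le7(1+\tau)\le14\tau/\eps ,
\]
as required. From now on $\tau\le\eps$. In particular, $\bx\in2\calK$, $\|\bv\|_2\ge1/2$ and $32\tau\le r$.

\subsection{Proof of the RAIC}
Let $\bu\in\Sigma^n_s$ and $\bd=\bu-\bv$, with $\|\bd\|_2\le r\le\eta^2\|\bv\|_2$. By the definition of $\bh_{\bx}$,
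\[
\bd-\bh_{\bx}(\bu)=\Big(\bI_n-\frac1m\bA^\top\bA\Big)\bd+\frac1m\bA^\top\bb,\qquad\bb=\sign(\bA\bu)\odot|\bA\bx|-\bA\bv .
\]
With $S$ as in Lemma \ref{lem:sign}, the vector $\sign(\bA\bu)\odot|\bA\bv|-\bA\bv$ equals $-2\bA\bv$ on $S$ and vanishes elsewhere. By that lemma and \eqref{eq:rip},
\[
\|\bb\|_2\le2\|\bA_S\bv\|_2+\|\bA(\bx-\bv)\|_2\le\sqrt m\Big(\frac{\|\bd\|_2}{20}+2\tau\Big).
\]
Now \eqref{eq:form} and \eqref{eq:rip} give $\|\bd-\bh_{\bx}(\bu)\|_{2,2s}\le(\eps+\frac1{10})\|\bd\|_2+4\tau$, which implies \eqref{eq:raic}.

\subsection{Proof of the Initialization Guarantee}
\paragraph{The norm.} For all real $t$, we have $0\le|t|-\eps^{-1/2}\phi(\sqrt\eps\,t)\le\sqrt\eps\,t^2$. Apply \eqref{eq:conc} with $\bz=\sqrt\eps\,\bx$ and $W=1$, and note that both $\E_m(\ba^\top\bx)^2$ and $\E(\ba^\top\bx)^2$ are at most $16$. This gives
\begin{equation}\label{eq:norm}
|\lambda-1|=\sqrt{\pi/2}\,\big|(\E_m-\E)|\ba^\top\bx|\big|\le\sqrt{\pi/2}\,(\sqrt\eps+16\sqrt\eps)\le22\sqrt\eps .
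\end{equation}

\paragraph{The direction.} Let $\rho=1/(2\lambda)$, which lies in $[1/4,1]$ by \eqref{eq:norm}, and put
\[
\bB=\E_m\,\phi(\rho\,\ba^\top\bx)(\ba\ba^\top-\bI_n).
\]
This matrix differs from $\rho\hat\bS$ by a multiple of $\bI_n$. Hence $\calI$ maximizes $\sum_{j\in I}B_{jj}$ over $|I|=s$, and $\hat\bw$ maximizes $\bw^\top\bB\bw$ over unit vectors supported on $\calI$.

The variable $g=\ba^\top\bx$ is independent of $\ba-g\bx$, so $\E\,\phi(\rho\,\ba^\top\bx)(\ba\ba^\top-\bI_n)=\kappa\,\bx\bx^\top$. Gaussian integration by parts gives
\[
\kappa=\E\,\phi(\rho g)(g^2-1)=\E\,\rho|g|\one(\rho|g|<1)\ge\frac14\E|g|\one(|g|<1)=\frac{1-e^{-1/2}}{\sqrt{8\pi}}>\frac1{13}.
\]
Since \eqref{eq:conc} is uniform in $\bz$, it applies to the data-dependent point $\bz=\rho\bx\in2\calK$. For all $|I|=s$ and $\bw\in\Sigma^{n,*}_s$, it yields
\[
\Big|\sum_{j\in I}B_{jj}-\kappa\|\bx_I\|_2^2\Big|\le\eps,\qquad\big|\bw^\top\bB\bw-\kappa\langle\bw,\bx\rangle^2\big|\le2\eps .
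\]
The maximum of $\|\bx_I\|_2^2$ over $|I|=s$ is $\|\bv\|_2^2\ge1-\tau^2$. The maximum of $\langle\bw,\bx\rangle^2$ over unit vectors supported on $\calI$ is $\|\bx_{\calI}\|_2^2$. The two maximizing properties therefore give
\[
\langle\hat\bw,\bx\rangle^2\ge\|\bx_{\calI}\|_2^2-\frac{4\eps}\kappa\ge\|\bv\|_2^2-\frac{6\eps}\kappa\ge1-79\eps .
\]
As $0\le\langle\hat\bw,\bx\rangle\le1$, we get $\|\hat\bw-\bx\|_2^2\le2-2\langle\hat\bw,\bx\rangle^2\le158\eps$. Together with \eqref{eq:norm},
\[
\|\bx_0-\bv\|_2\le|\lambda-1|+\|\hat\bw-\bx\|_2+\tau\le36\sqrt\eps\le r .
\]

Lemma \ref{lem:iht} now applies with $R=2\lambda\ge1$ and gives $\|\bx_t-\bx\|_2\le2^{-t}r+33\tau$. This proves Theorem \ref{thm:spr}. \qed

\section{Proofs for One-Bit Compressed Sensing}\label{app:onebit}
Put $\delta=\frac sm\log\frac{mn}{s^2}$. Since $m\ge es$, we have $m\delta\ge L$ and $\delta\ge s/m$. Let $\calV=\calN_s(s/m)$ and $\calW=\calN_{2s}(1/2)$. By (T1), each set has at most $e^{Cm\delta}$ points, and comparing support functions shows $\frac12\calK\subset\conv(\calW)$.

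We use two elementary facts. First, for $\rho>0$,
\begin{equation}\label{eq:flip}
\sign(\ba^\top(\bv+\rho\bz))\ne\sign(\ba^\top\bv)\quad\Longrightarrow\quad|\ba^\top\bz|-|\ba^\top\bv|/\rho\ge0 .
\end{equation}
Second, for unit vectors $\bv,\bw$ we have $|\ba^\top\bw|\le|\ba^\top\bv|+|g|$ with $g\sim N(0,1)$ independent of $\ba^\top\bv$. Since $4|t|-t^2/2\le8$, there is a universal constant $C_0$ with
\begin{equation}\label{eq:mgf}
\E\exp\big(4|\ba^\top\bw|-|\ba^\top\bv|/\rho\big)\le\E e^{4|g|}\int_{\R}e^{8-|t|/\rho}\,dt=C_0\rho,\qquad\forall\rho>0 .
\end{equation}

\subsection{Perturbing a Point of the Net}
\begin{lem}\label{lem:perturb}
With probability at least $1-\frac12e^{-L}$,
\[
\|\bF(\bv+\rho\bz)-\bF(\bv)\|_{2,2s}\lesssim\rho+\delta,\qquad\forall\bv\in\calV,\ \bz\in\calK,\ \rho>0 .
\]
\end{lem}
\begin{proof}
The sets $\rho\calK$ increase with $\rho$, so we may round up and assume $\rho=k\delta$ for an integer $k\ge1$. Given $\bv$ and $k$, define the convex function
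\[
Q(\bw)=\E_m\big(4|\ba^\top\bw|-|\ba^\top\bv|/\rho\big)_+ .
\]
For $\bw\in\calW$, the inequality $e^{u_+}\le1+e^u$ and \eqref{eq:mgf} give $\E e^{mQ(\bw)}\le e^{C_0m\rho}$. Thus $Q(\bw)>(C_0+\beta)\rho$ has probability at most $e^{-\beta km\delta}$. For a large constant $\beta$, the sum of these probabilities over $\bv\in\calV$, $\bw\in\calW$ and $k\ge1$ is at most $\frac12e^{-L}$. Outside these events, convexity gives $Q\lesssim\rho$ on $\frac12\calK$, for all $\bv$ and $k$.

Let $\bw,\bz\in\calK$. By \eqref{eq:flip} and the convexity of $u\mapsto u_+$,
\begin{align*}
\langle\bw,\bF(\bv+\rho\bz)-\bF(\bv)\rangle&\le\sqrt{2\pi}\,\E_m\big(|\ba^\top\bw|+|\ba^\top\bz|-|\ba^\top\bv|/\rho\big)_+\\
&\le\sqrt{\pi/2}\,\big(Q(\bw/2)+Q(\bz/2)\big)\lesssim\rho .
\end{align*}
Taking the supremum over $\bw$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:onebit} (Instance Optimal 1bCS)}
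Let $\bD(\bu)=\bF(\bu)-\bu$. By rotational invariance, $\E\bD(\bu)=0$ for each fixed unit vector $\bu$.

\paragraph{Pairs in the net.} Fix distinct $\bv',\bv\in\calV$ and $\bw\in\calW$. Put $\rho=\|\bv'-\bv\|_2$, $\bz=(\bv'-\bv)/\rho$ and
\[
Y=\tfrac12\big(\sign(\ba^\top\bv')-\sign(\ba^\top\bv)\big)\ba^\top\bw ,
\]
so that $\langle\bw,\bD(\bv')-\bD(\bv)\rangle=\sqrt{2\pi}\,(\E_m-\E)Y$. By \eqref{eq:flip}, for every integer $p\ge2$,
\[
|Y|^p\le p!\exp\big(|\ba^\top\bw|+|\ba^\top\bz|-|\ba^\top\bv|/\rho\big).
\]
Cauchy--Schwarz and \eqref{eq:mgf} give $\E|Y|^p\le p!\,C_0\rho$. Apply (T4) with $t$ a large multiple of $m\delta$, take a union bound, and use (T1). With probability at least $1-\frac12e^{-L}$, all $\bv',\bv\in\calV$ satisfy
\begin{equation}\label{eq:pairs}
\|\bD(\bv')-\bD(\bv)\|_{2,2s}\le C\sqrt{\delta\|\bv'-\bv\|_2}+C\delta\le\tfrac1{10}\|\bv'-\bv\|_2+C'\delta .
\end{equation}
We work on this event and that of Lemma \ref{lem:perturb}.

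\paragraph{The RAIC.} Let $\bu\in\Sigma^{n,*}_s$, $\bx\in\Sph$ and $\tau=\tau_s(\bx)$. Choose $\bv',\bv\in\calV$ within distance $\delta$ of $\bu$ and $\bx_{[s]}/\|\bx_{[s]}\|_2$, respectively. The vectors $\bu-\bv'$ and $\bx_{[s]}-\bv$ are $2s$-sparse, with norms at most $\delta$ and $\tau+\delta$. By \eqref{eq:K},
\[
\bu\in\bv'+\delta\calK,\qquad\bx\in\bv+(2\tau+\delta)\calK .
\]
Lemma \ref{lem:perturb} therefore bounds both $\|\bD(\bu)-\bD(\bv')\|_{2,2s}$ and $\|\bD(\bx)-\bD(\bv)\|_{2,2s}$ by $C(\tau+\delta)$. Also, $\|\bv'-\bv\|_2\le\|\bu-\bx\|_2+2\tau+2\delta$. Combining these bounds with \eqref{eq:pairs},
\begin{equation}\label{eq:raic1}
\|\bD(\bu)-\bD(\bx)\|_{2,2s}\le\tfrac1{10}\|\bu-\bx\|_2+C(\tau+\delta).
\end{equation}

\paragraph{Convergence.} Normalizing a vector at most doubles its distance to the unit vector $\bx$, and this remains true under our convention for $\bp_t=0$. Note that $\bp_t-\bx=\bD(\bx)-\bD(\bx_t)$. Using \eqref{eq:ht} with $\bx_{[s]}$ and then \eqref{eq:raic1},
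\[
\|\bx_{t+1}-\bx\|_2\le2\|H_s(\bp_t)-\bx\|_2\le4\|\bp_t-\bx\|_{2,2s}+6\tau\le\tfrac25\|\bx_t-\bx\|_2+C(\tau+\delta).
\]
Iterating from $\|\bx_0-\bx\|_2\le2$ proves the theorem. \qed

\section{Proofs for Sparse ReLU Regression}\label{app:relu}
We prove Theorem \ref{thm:relu} on the event where the first conclusion of Lemma \ref{lem:conc} holds. As in Appendix \ref{app:spr}, we may assume $\|\bx\|_2=1$, and we write $\bv=\bx_{[s]}$ and $\tau=\tau_s(\bx)$. Define
\[
\bG(\bu)=\E_m\big(1+\sign(\ba^\top\bu)\big)\ba\ba^\top .
\]
Let $\bu\in\Sigma^{n,*}_s$ and $\bw\in\Sigma^{n,*}_{4s}$. Since $|\sign(t)-\sfT(t/\eps)|=1-\phi(t/\eps)$, the bound \eqref{eq:slab} shows that replacing $\sign(\ba^\top\bu)$ by $\sfT(\ba^\top\bu/\eps)$ changes $\bw^\top\bG(\bu)\bw$ by at most $3\eps$. As $\sfT$ is odd, $\E\,\sfT(\ba^\top\bu/\eps)(\ba^\top\bw)^2=0$. So \eqref{eq:conc} with $f=1$ and $f=\sfT$ gives $|\bw^\top\bG(\bu)\bw-1|\le5\eps$. By \eqref{eq:form} and the scale invariance of $\bG$,
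\begin{equation}\label{eq:G}
\|(\bG(\bu)-\bI_n)\bd\|_{2,2s}\le5\eps\|\bd\|_2,\qquad\forall\bu\in\Sigma^n_s\setminus\{0\},\ \bd\in\Sigma^n_{2s}.
\end{equation}

\paragraph{Initialization.} We have $\frac2m\bA^\top\by=\bG(\bv)\bv+\frac2m\bA^\top(\relu(\bA\bx)-\relu(\bA\bv))$. Since $\relu$ is $1$-Lipschitz, \eqref{eq:ht}, \eqref{eq:G} and \eqref{eq:rip} yield
\[
\|\bx_0-\bv\|_2\le10\eps+16\tau .
\]
If $\tau>\eps$, then $\|\bx_t-\bx\|_2\le1+2\|\bx_0\|_2\le5+32\tau\le37\tau/\eps$, and we are done. Assume now $\tau\le\eps$. Then $\|\bx_0-\bv\|_2\le26\eps\le r$ and $2\|\bx_0\|_2\ge1$.

\paragraph{The RAIC.} Let $\bu\in\Sigma^n_s$ and $\bd=\bu-\bv$, with $\|\bd\|_2\le r\le\eta^2\|\bv\|_2$. Then $\bu\ne0$, and
\[
\bh_{\bx}(\bu)=\bG(\bu)\bd+\frac2m\bA^\top\bb,\qquad b_i=\one(\ba_i^\top\bu\ge0)\big(\ba_i^\top\bv-\relu(\ba_i^\top\bx)\big).
\]
With $S$ as in Lemma \ref{lem:sign}, we have $|b_i|\le\one(i\in S)|\ba_i^\top\bv|+|\ba_i^\top(\bx-\bv)|$. That lemma, \eqref{eq:rip} and \eqref{eq:G} give
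\[
\|\bd-\bh_{\bx}(\bu)\|_{2,2s}\le\big(5\eps+\tfrac1{10}\big)\|\bd\|_2+8\tau ,
\]
which implies \eqref{eq:raic}. Lemma \ref{lem:iht} with $R=2\|\bx_0\|_2$ completes the proof. \qed

\end{document}
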